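# The sharp triangle inequality in Lorentz–Karamata and classical Lorentz spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Peša characterised the Lorentz–Karamata spaces that satisfy the triangle inequality after renorming. We determine, up to constants, the best triangle inequality that holds in each Lorentz–Karamata space, and more generally in each quasi-normed classical Lorentz space. No regularity of the weight is assumed. As an application we show that the galb of a quasi-Banach space need not be 1-concave, which answers a question of Ansorena and Bello. We also prove, up to equivalence, Peša's conjecture on monotone slowly varying functions, and so complete his description of the associate spaces.

## 1. Introduction

As in [P1], $(R,\mu)$ is a non-atomic $\sigma$-finite measure space with $\mu(R)=\infty$. A function is *almost increasing* (*almost decreasing*) if it is equivalent to a non-decreasing (non-increasing) one. A positive measurable function $b$ on $(0,\infty)$ is *slowly varying* (s.v.) if $t^\varepsilon b(t)$ is almost increasing and $t^{-\varepsilon}b(t)$ is almost decreasing for every $\varepsilon>0$. For $0<p,q\le\infty$, the spaces $L^{p,q,b}$ and $L^{(p,q,b)}$ have the quasi-norms
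$$\|t^{1/p-1/q}b(t)f^*(t)\|_q\qquad\text{and}\qquad\|t^{1/p-1/q}b(t)f^{**}(t)\|_q .$$
We write $q'$ for the conjugate exponent, with $q'=\infty$ when $q\le1$.

For a quasi-normed space $X$ and a finitely supported sequence $c\ge0$, put
$$G(c)=\sup\Big\{\Big\|\sum_n f_n\Big\|:\ \|f_n\|\le c_n\Big\},\qquad \Delta_N=G(\underbrace{1,\dots,1}_{N}).$$
Thus $\|\sum f_n\|\le G((\|f_n\|)_n)$ is the best triangle inequality in $X$. The sequence space defined by $G$ is Turpin's *galb* of $X$ [T]. The space $X$ is normable exactly when $G(c)\lesssim\sum c_n$, or equivalently when $\Delta_N\lesssim N$.

### Previous results

* Peša [P1, §3.8] proved that a non-trivial $L^{p,q,b}$ is equivalent to a Banach function space if and only if either $p>1$ and $q\ge1$, or $p=q=1$ and $b$ is almost decreasing. For a non-trivial $L^{(p,q,b)}$ the condition is $q\ge1$.
* Normability of the classical Lorentz spaces $\Lambda^q(w)$ and their weak versions was characterised in [Sa, CGS, So]. Their order convexity was studied in [KM].
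* In the unweighted space $L^{1,q}$, the galb is $\ell(\log\ell)^{1/q'}$ for $1<q\le\infty$ and $\ell^q$ for $q<1$. This is work of Stein–Weiss [SW], Sjögren [Sj1, Sj2] and Colzani–Sjögren [CS].
* Carro, Colzani and Sinnamon [CCS] estimated the galb of weighted Lorentz spaces and identified it for particular classes of weights.
* Ansorena and Bello [AB] asked whether the galb of every quasi-Banach space is 1-concave as a lattice.

To my knowledge, the two-sided formulas below for arbitrary weights, the non-Orlicz galbs in Theorem C, and Theorem D are new. I claim no novelty for the cases where the galb is $\ell^r$ or a logarithmic Orlicz space. The form of the upper bound (1), with auxiliary weights, goes back to [SW, CCS].

### Results

**Theorem A.** *For every non-trivial Lorentz–Karamata space, $\Delta_N$ is equivalent, uniformly in $N$, to the following quantity.*

| | Space | $\Delta_N\approx$ |
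|---|---|---|
| 1 | $L^{p,q,b}$, $p>1$, $q\ge1$ | $N$ |
| 2 | $L^{p,q,b}$, $q<\min(1,p)$ | $N^{1/q}$ |
| 3 | $L^{1,q,b}$, $q\ge1$ | $N\sup_{t>0}b(t)\,\lVert 1/b\rVert_{L^{q'}((t/2N,\,t),\,du/u)}$ |
| 4 | $L^{p,q,b}$, $p<\min(1,q)$ | $N^{1/p}\sup_{t>0}b(t)/b(t/N)$ |
| 5 | $L^{p,p,b}$, $p<1$ | $\sup\big(\sum_{j\in J}N_j\,b(2^j)^p/b(2^j/N_j)^p\big)^{1/p}$ |
| 6 | $L^{(p,q,b)}$ | $N^{1/\min(1,q)}$ |

*In row 5 the supremum is over finite $J\subset\mathbb Z$ and positive integers $N_j$ with $\sum_{j\in J}N_j\le N$.*

*In every other row, with $s=\min(1,q)$,*
$$\Big\|\sum_n f_n\Big\|^s\lesssim\sum_n\frac{\Delta_{N_n}^s}{N_n}\|f_n\|^s\qquad\text{whenever } N_n\in\mathbb N,\ \sum_n\frac1{N_n}\le1. \tag{1}$$
*Consequently, in those rows, for any increasing bijection $\Psi$ of $[0,\infty)$, the finite sums $\sum f_n$ with $\sum\Psi(\|f_n\|)\le1$ form a bounded set if and only if $\sup_N\Psi^{-1}(1/N)\Delta_N<\infty$.*

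Peša's theorem corresponds to the case $\Delta_N\lesssim N$.

Theorem A comes from a description of the whole functional $G$ in a larger class of spaces. Let $\varphi$ be continuous and non-decreasing on $[0,\infty)$, vanishing exactly at $0$, with $\varphi(2t)\le D\varphi(t)$. Let $\Lambda_{\varphi,q}$ have the quasi-norm
$$\|f\|=\Big(\int_0^\infty (f^*)^q\,d(\varphi^q)\Big)^{1/q},\qquad\text{or}\qquad \|f\|=\sup_t\varphi(t)f^*(t)\ \text{ if }q=\infty .$$
Taking $\varphi^q(t)=\int_0^tw$ gives all quasi-normed spaces $\Lambda^q(w)$; see [CRS].

For $j,k\in\mathbb Z$ and $x\ge1$, put
$$\varphi_k=\varphi(2^k),\quad \beta_k=2^{-k}\varphi_k,\quad K_j(x)=\big\|(\beta_j/\beta_k)_{k:\,1\le2^{j-k}\le x}\big\|_{q'},\quad K(x)=\sup_jK_j(x).$$
A family of positive numbers is *lacunary* if any two of its members differ by a factor of at least 2. A finite set $J\subset\mathbb Z$ is *sparse* if $(\varphi_j)_{j\in J}$ is lacunary.

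Let $|c|_j$ be the supremum of those $y\ge0$ for which some probability vector $\theta$ satisfies
$$y\,\theta_n\le c_nK_j(1/\theta_n)\qquad\text{whenever }\theta_n>0. \tag{2}$$
This is a Luxemburg functional, whose Orlicz function is the generalised inverse of $\theta\mapsto\theta/K_j(1/\theta)$. Define
$$G^+(c)=\sup\Big\{\big\|(|c^{(j)}|_j)_{j\in J}\big\|_q:\ J\text{ sparse},\ c^{(j)}\ge0,\ \|(c_n^{(j)})_{j\in J}\|_q\le c_n\text{ for all }n\Big\}.$$
Define $G^-(c)$ in the same way, but require the sequences $c^{(j)}$ to have disjoint supports.

Finally, a *plan* is a finitely supported family $m_{nkj}\ge0$, indexed by $n\in\mathbb N$ and integers $k\le j$, such that
$$m_{nkj}\le2^{k-j}M_j,\qquad\text{where }M_j=\sum_{n,k}m_{nkj}.$$
Here $m_{nkj}$ represents the mass that the part of $f_n$ living at scale $2^k$ contributes to the sum at scale $2^j$. Put
$$T(c)=\sup\Big\{\|(\beta_jM_j)_j\|_q:\ \Big\|\Big(\beta_k\sum_jm_{nkj}\Big)_k\Big\|_q\le c_n\text{ for all }n\Big\},$$
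where the supremum is over plans whose indices $k,j$ all lie in one sparse set.

**Theorem B.** *The following hold in every space $\Lambda_{\varphi,q}$, $0<q\le\infty$.*

**(a)** $G\approx T$.

**(b)** $G^-\lesssim G\lesssim G^+$. *Moreover, $G\approx G^+$ if $q\le1$, if $q=\infty$, or if $\varphi(t)/t^{1+\varepsilon}$ is almost increasing for some $\varepsilon>0$. For $q=\infty$ this says that $G(c)\approx\sup_j|c|_j$.*

**(c)** *If $q\ge1$, then $\Delta_N\approx NK(N)$, and $G(c)\lesssim\sum c_nK(N_n)$ whenever $N_n\in\mathbb N$ and $\sum1/N_n\le1$.*

**(d)** *If $q<1$, then $\Delta_N\approx\sup\|(N_jK_j(N_j))_{j\in J}\|_q$, where the supremum is over sparse $J$ and positive integers $N_j$ with $\sum N_j\le N$.*

*The constants depend only on $q$ and $D$, and in the last case of (b) also on the constants in that hypothesis.*

For $1<q<\infty$, boundedness of $K$ is the dyadic form of Sawyer's normability condition. So (c) says that Sawyer's constant, truncated to the intervals $(t/2N,t)$, is the $N$-term triangle constant.

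The next theorem shows that a single Orlicz space cannot replace the formulas of Theorem B, even for logarithmic weights. Write
$$\lg n=\log_2(2n),\qquad I_i=\{n:2^i\le\lg n<2^{i+1}\}\quad(i\ge0),$$
and let $c^*$ denote the non-increasing rearrangement of $c$.

**Theorem C.** *Let $X=L^{1,q,b}$ with $1\le q\le\infty$, and put $\delta=1/q'$.*

**(a)** *For every s.v. function $b$ we have $G(c)\gtrsim\sum c_n^*(\lg n)^\delta$.*

**(b)** *Let $b(t)=(1+|\log t|)^{-\gamma}$ for $t\le1$ and $b(t)=(1+\log t)^\alpha$ for $t\ge1$, where $\alpha,\gamma\in\mathbb R$. If $\alpha\le0$, then*
$$G(c)\approx\sum_nc_n^*(\lg n)^{\delta+\max(\gamma,0)}.$$
*If $\alpha>0$, then, with $U(r)=\|(1/b(2^k))_{|k|\le r}\|_{q'}$,*
$$G(c)\approx\sum_nc_n^*(\lg n)^\delta+\Big\|\Big(2^{i\alpha}U(2^i)\sum_{n\in I_i}c_n^*\Big)_{i\ge0}\Big\|_q . \tag{3}$$

**(c)** *Let $q>1$ and $b(t)=1+\log^+t$. The galb of $X$ is not $r$-concave for any $r<q$. In particular, it is not 1-concave. It is not an Orlicz space, and for $q=\infty$ the finitely supported sequences are not dense in it.*

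One associate space in [P1, §3.7], that of $L^{(1,\infty,b)}$, was not identified within the Lorentz–Karamata scale. The obstacle is the conjecture [P2, Remark 3.7] that $tB'(t)$ is s.v. when $B$ is smooth, non-decreasing and s.v. Taken literally this fails, since $B$ may be constant on an interval. It does hold up to equivalence, which is what the application needs.

**Theorem D.** *For every non-decreasing s.v. function $B$ there is an s.v. function $a$ such that*
$$B(t)\approx B(0+)+\int_0^ta(u)\,\frac{du}u .$$
*Consequently, the associate space of every non-trivial $L^{(1,\infty,b)}$ is $L^{\infty,1,a}$ or $L^{\infty,1,a}\cap L^\infty$ for some s.v. function $a$.*

The proofs use several standard devices: discretisation at the doubling points of $\varphi$, the truncation idea of [SW], the Paley–Zygmund inequality, and randomised rounding. The main step is the two-way passage between sums of functions and plans in Section 3.

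## 2. Preliminary lemmas

In Sections 2–4 we work in $\Lambda_{\varphi,q}$, and use the same quasi-norm for functions on $(0,\infty)$. In terms of the distribution function,
$$\|f\|^q=\int_0^\infty\varphi(\mu_f(\lambda))^q\,d(\lambda^q),$$
with the usual modification for $q=\infty$. Hence $\|f^*(\cdot/2)\|\le D\|f\|$, and $\|\cdot\|$ is a quasi-norm. By the Aoki–Rolewicz theorem there is $\rho=\rho(q,D)>0$ such that
$$\Big\|\sum f_i\Big\|^\rho\lesssim\sum\|f_i\|^\rho. \tag{4}$$
By monotone convergence, $G$ can be computed using non-negative simple functions supported on sets of finite measure.

The function $K_j$ is non-decreasing and $K_j(1)=1$. Doubling $x$ adds one index to its definition, and $\beta_k/\beta_{k-1}\le D/2$. Therefore
$$K_j(2x)\le(1+D)K_j(x). \tag{5}$$

**Lemma 1.** *Let $S$ be sparse, and let $(\eta_k)$ be non-negative and finitely supported.*

1. $\|(\varphi_kf^*(2^k))_{k\in S}\|_q\lesssim\|f\|$.
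2. *If $q\le1$, or if $\eta$ is supported in $S$, then* $\|\sum\eta_k\chi_{(0,2^k)}\|\lesssim\|(\varphi_k\eta_k)\|_q$.
3. *If $\mu(B_k)\le2^k$, then* $\|\sum\eta_k\chi_{B_k}\|\le D\|\sum\eta_k\chi_{(0,2^k)}\|$.

*Proof.* Write $S=\{k_0<\dots<k_L\}$. Part 1 is trivial for $q=\infty$. Otherwise it follows from the monotonicity of $f^*$ and the inequality $\varphi_{k_i}^q-\varphi_{k_{i-1}}^q\ge(1-2^{-q})\varphi_{k_i}^q$.

For $q\le1$, part 2 follows from the subadditivity of $x^q$. For $q>1$, the left side is at most
$$\Big\|\Big(\varphi_{k_i}\sum_{l\ge i}\eta_{k_l}\Big)_i\Big\|_q\le\Big\|\Big(\sum_{l\ge i}2^{i-l}\varphi_{k_l}\eta_{k_l}\Big)_i\Big\|_q\le2\|(\varphi_k\eta_k)\|_q .$$

For part 3, the union of the sets $B_k$ with $2^{k+1}\le t$ has measure at most $t$. Hence $(\sum\eta_k\chi_{B_k})^*\le\sum\eta_k\chi_{(0,2^{k+1})}$. ∎

**Lemma 2.** *Let $0<r\le\infty$, let $J$ be finite, let $(u_j)_{j\in J}$ be lacunary, and let $v_j>0$. There is $J'\subset J$ such that $(v_j)_{j\in J'}$ is lacunary and $\|(u_jv_j)_{J}\|_r\le C_r\|(u_jv_j)_{J'}\|_r$.*

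*Proof.* Group the indices according to the interval $[2^i,2^{i+1})$ containing $v_j$. The $\ell^r$ quasi-norm over a group is comparable to the term with the largest $u_j$, so keep only that index. Then keep either the even or the odd values of $i$, whichever contribute more. ∎

**Lemma 3.** *Let $Z$ be a finite sum of independent random variables with values in $[0,h]$, and suppose $\mathbb EZ=h>0$. Then $\mathbb P(Z\ge h/2)\ge1/8$.*

*Proof.* We have $\mathbb EZ^2\le2h^2$. Apply the Paley–Zygmund inequality. ∎

**Lemma 4.** *If $N_n\in\mathbb N$ and $\sum1/N_n\le1$, then*
$$\sum_nc_n^*K_j(n)\lesssim|c|_j\lesssim\sum_nc_nK_j(N_n).$$

*Proof.* Let $y,\theta$ satisfy (2). The indices with $\theta_n\ge1/(2N_n)$ carry at least half the mass of $\theta$. Summing (2) over them gives $y/2\le\sum c_nK_j(2N_n)$, and (5) yields the upper bound.

For the lower bound we may assume $c=c^*\ne0$. Put $y=\sum c_nK_j(n)$ and $\theta_n=c_nK_j(n)/y$. The terms with indices in $[n/2,n]$ show, by (5), that $y\gtrsim nc_nK_j(n)$. So $n\lesssim1/\theta_n$, and
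$$y\theta_n=c_nK_j(n)\lesssim c_nK_j(1/\theta_n).\qquad∎$$

**Lemma 5.** *Fix $j$ and $M>0$. Let $(x_{nk})_{n\in\mathbb N,\,k\le j}$ be finitely supported, with $0\le x_{nk}\le2^{k-j}M$ and $\sum x_{nk}\ge M/2$. Put $d_n=\|(\beta_kx_{nk})_k\|_q$. Then $\beta_jM\lesssim|d|_j$.*

*Proof.* Put $M'=\sum x_{nk}$ and $\theta_n=\sum_kx_{nk}/M'$. Fix $n$ with $\theta_n>0$. The terms $x_{nk}$ with $2^{k-j}<\theta_n/8$ sum to at most $\theta_nM/4\le\theta_nM'/2$. Apply Hölder's inequality to the remaining terms, using $\ell^q\subset\ell^1$ if $q<1$. This gives
$$\tfrac12\beta_jM'\theta_n\le d_nK_j(8/\theta_n).$$
Now use (5). ∎

## 3. From functions to plans and back

For a plan $m$, write
$$h_j=2^{-j}M_j,\qquad\eta_{nk}=2^{-k}\sum_jm_{nkj}.$$
Then $\beta_jM_j=\varphi_jh_j$ and $\beta_k\sum_jm_{nkj}=\varphi_k\eta_{nk}$. The defining condition of a plan becomes $m_{nkj}\le2^kh_j$.

**Proposition 6.** *Let $f_1,\dots,f_N\ge0$ be simple functions supported on sets of finite measure, with $g=\sum f_n\neq0$. There is a plan, with all indices $k,j$ in one sparse set, such that*
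$$\|g\|\lesssim\|(\varphi_jh_j)_j\|_q\qquad\text{and}\qquad\|(\varphi_k\eta_{nk})_k\|_q\lesssim\|f_n\|\quad\text{for all }n.$$

*Proof.* Start from an integer $k$ with $2^k\ge\mu\{g>0\}$. Repeatedly pass from $k$ to the largest integer $k^-$ with $\varphi_{k^-}\le\varphi_k/2$. By maximality, $\varphi_k\le2D\varphi_{k^-}$. Stop at an integer $k_0$ so small that $g^*$ and all the $f_n^*$ are constant on $[0,2^{k_0+1}]$. This gives a sparse set $S=\{k_0<\dots<k_L\}$. Put $k_0^-=k_0$.

For $j\in S$ let $h_j=g^*(2^{j+1})$. We have $g^*\le h_{k_0}$ on $(0,2^{k_1+1})$, and $g^*\le h_{k_i}$ on $[2^{k_i+1},2^{k_{i+1}+1})$. Also $g^*=0$ on $[2^{k_L},\infty)$. Therefore
$$\|g\|\le2D^2\|(\varphi_jh_j)_{j\in S}\|_q .$$

From now on consider only those $j\in S$ with $h_j>0$. Since $\mu\{g\ge h_j\}\ge2^{j+1}$, we can choose, in increasing order of $j$, disjoint sets $E_j\subset\{g\ge h_j\}$ of measure $2^j$.

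Let $V_{nk}=\{f_n>f_n^*(2^k)\}$. These sets increase with $k$, satisfy $\mu(V_{nk})\le2^k$, and are null for $k=k_0$. For each $n$, partition $E_j$ (up to a null set) into
$$P_{nkj}=E_j\cap(V_{nk}\setminus V_{nk^-})\quad(k\in S,\ k<j),\qquad P_{njj}=E_j\setminus V_{nj^-}.$$
Then
$$\mu(P_{nkj})\le2^k,\qquad\sum_j\mu(P_{nkj})\le2^{k+1},\qquad f_n\le f_n^*(2^{k^-})\ \text{ on }P_{nkj}.$$
Define
$$m_{nkj}=h_j\int_{P_{nkj}}\frac{f_n}g\,d\mu .$$
Since $\sum_nf_n/g=1$ on $E_j$, we have $M_j=2^jh_j$, so the two meanings of $h_j$ agree. Also $m_{nkj}\le2^kh_j$, so $m$ is a plan.

Finally, $h_j\le g$ on $E_j$, which gives $\eta_{nk}\le2f_n^*(2^{k^-})$. The second estimate now follows from $\varphi_k\le2D\varphi_{k^-}$ and Lemma 1(1). ∎

The following notation will be used twice. Let $m$ be a plan and suppose that $(h_j)_{j\in J}$ is lacunary. For $j\in J$ and $m_{nkj}>0$, put
$$\lambda_{nkj}=\min(\eta_{nk},h_j),\qquad\pi_{nkj}=\frac{m_{nkj}}{2^k\lambda_{nkj}}\in(0,1].$$
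For fixed $(n,k)$, call such a $j$ *high* if $h_j\ge\eta_{nk}$, and *low* otherwise. Then
$$\sum_{j\text{ high}}\pi_{nkj}\le1,\qquad\text{and the $i$-th largest low $h_j$ is at most }2^{1-i}\eta_{nk}. \tag{6}$$

**Proposition 7.** *For every plan and every sparse set $J$ there are functions $f_n\ge0$ such that*
$$\|f_n\|\lesssim\Big\|\sum_k\eta_{nk}\chi_{(0,2^k)}\Big\|\qquad\text{and}\qquad\Big\|\sum_nf_n\Big\|\gtrsim\|(\varphi_jh_j)_{j\in J}\|_q .$$

*Proof.* Discard the indices with $h_j=0$. By Lemma 2 we may then assume that $(h_j)_{j\in J}$ is lacunary.

Choose disjoint sets $E_j$ of measure $2^j$, for $j\in J$. In the non-atomic probability space $(E_j,2^{-j}\mu)$, choose independent sets $A_{nkj}$ with $\mu(A_{nkj})=2^k\pi_{nkj}$. Put
$$f_n=\sum_{k,j}\lambda_{nkj}\chi_{A_{nkj}},\qquad g=\sum_nf_n .$$

On $E_j$, the function $g$ is a sum of independent variables bounded by $h_j$, and its mean is $2^{-j}M_j=h_j$. By Lemma 3, $g\ge h_j/2$ on a set of measure at least $2^{j-3}$. Hence $g^*(2^{j-4})\ge h_j/2$. Lemma 1(1), applied to $g^*(\cdot/16)$, gives the lower bound for $\|g\|$.

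For fixed $(n,k)$, let $B_{nk0}$ be the union of the sets $A_{nkj}$ with $j$ high. For $i\ge1$, let $B_{nki}$ be the set $A_{nkj}$ belonging to the $i$-th largest low $h_j$, or the empty set if there is none. By (6), all these sets have measure at most $2^k$, and
$$f_n\le\sum_{i\ge0}2^{1-i}\sum_k\eta_{nk}\chi_{B_{nki}} .$$
Lemma 1(3) and (4) give the upper bound for $\|f_n\|$. ∎

## 4. Proof of Theorem B

### Part (a)

Proposition 6 gives $G\lesssim T$. Proposition 7 and Lemma 1(2) give $T\lesssim G$.

**Remark 8.** Suppose that $\varphi(t)/t^\varepsilon$ is almost increasing for some $\varepsilon>0$. For a suitable integer $L$, every finite subset of a residue class modulo $L$ is then sparse. Splitting into residue classes shows that Lemma 1(2) and Proposition 7 hold without sparseness. Hence sparseness can be dropped from all the formulas in Theorem B. This applies to $L^{p,q,b}$ whenever $p<\infty$.

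### The bound $G\lesssim G^+$

Let $\|f_n\|\le c_n$, take the plan of Proposition 6, and put $y_j=\beta_jM_j$.

*Case $q\ge1$.* Put $d_n^{(j)}=\|(\beta_km_{nkj})_k\|_q$. Lemma 5 gives $y_j\lesssim|d^{(j)}|_j$. Since $\ell^1\subset\ell^q$,
$$\|(d_n^{(j)})_j\|_q\le\Big\|\Big(\beta_k\sum_jm_{nkj}\Big)_k\Big\|_q\lesssim c_n .$$
Thus $\|g\|\lesssim\|y\|_q\lesssim G^+(c)$.

*Case $q<1$.* We first round the plan. By Lemma 2, choose a sparse $J$ on which $(h_j)$ is lacunary and $\|g\|^q\lesssim\sum_Jy_j^q$. By (6), there are random variables $\xi_{nkj}\in\{0,1\}$ with means $\pi_{nkj}$ such that:

* for each $(n,k)$, at most one high $j$ has $\xi_{nkj}=1$;
* the vectors $(\xi_{nkj})_j$ are independent for different pairs $(n,k)$.

Put $m'_{nkj}=2^k\lambda_{nkj}\xi_{nkj}$. For every outcome, (6) gives
$$m'_{nkj}\le2^{k-j}M_j,\qquad\sum_j(m'_{nkj})^q\lesssim(2^k\eta_{nk})^q. \tag{7}$$
For each $j\in J$, the sum $\sum_{n,k}m'_{nkj}$ has mean $M_j$. By Lemma 3 it is at least $M_j/2$ with probability at least $1/8$. So for some outcome, the set $J'$ of indices where this happens satisfies $\sum_{J'}y_j^q\ge\frac18\sum_Jy_j^q$.

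Fix that outcome, and put $d_n^{(j)}=\|(\beta_km'_{nkj})_k\|_q$ for $j\in J'$. Lemma 5 gives $y_j\lesssim|d^{(j)}|_j$, and (7) gives
$$\sum_j(d_n^{(j)})^q\lesssim\sum_k(\varphi_k\eta_{nk})^q\lesssim c_n^q.$$
Again $\|g\|\lesssim G^+(c)$.

### The lower bounds in (b)

Take $J$ and $c^{(j)}$ as in the definition of $G^+(c)$, discarding any zero sequences. Choose $y_j>0$ and probability vectors $(\theta_{nj})_n$ satisfying (2) for $c^{(j)}$. We show that $\|y\|_q\lesssim G(c)$ in each of the stated cases.

Put $M_j=y_j/\beta_j$. When $\theta_{nj}>0$, distribute the mass $\theta_{nj}M_j$ among numbers $m_{nkj}$ with $k$ in
$$W_{nj}=\{k:\theta_{nj}\le2^{k-j}\le1\}.$$
Every such distribution is a plan, and $\varphi_jh_j=y_j$.

Apply Lemma 2 with $u_k=2^k$, $v_k=1/\varphi_k$ and $r=q'$. It gives a sparse set $W'\subset W_{nj}$ with $\|(\beta_j/\beta_k)_{k\in W'}\|_{q'}\gtrsim K_j(1/\theta_{nj})$. Distribute the mass on $W'$ so that equality holds in Hölder's inequality. For $q\le1$, this means putting it all at an index where $\beta_k$ is smallest. Then
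$$\|(\beta_km_{nkj})_k\|_q=\frac{\theta_{nj}y_j}{\|(\beta_j/\beta_k)_{k\in W'}\|_{q'}}\lesssim c_n^{(j)}. \tag{8}$$
By Proposition 7, it remains to check that $\|\sum_k\eta_{nk}\chi_{(0,2^k)}\|\lesssim c_n$.

* *Disjoint supports.* Each $n$ occurs with at most one $j$, so $(\eta_{nk})_k$ has sparse support. Lemma 1(2) and (8) apply. Hence $G^-\lesssim G$.
* *The case $q=\infty$.* Here $G^+(c)=\sup_j|c|_j=G^-(c)$, so the previous case suffices.
* *The case $q\le1$.* By (8), $\sum_k(\varphi_k\eta_{nk})^q\le\sum_{j,k}(\beta_km_{nkj})^q\lesssim c_n^q$. Lemma 1(2) applies.
* *The case where $\varphi(t)/t^{1+\varepsilon}$ is almost increasing.* By Lemma 2, first shrink $J$ so that $(h_j)$ is lacunary. The numbers $\beta_k$ grow geometrically, so $K_j(1/\theta_{nj})\approx\beta_j/\beta_k$ for $k=\min W_{nj}$. Thus (8) holds with all the mass placed at this $k$. Every non-zero $m_{nkj}$ then lies in $(2^{k-1}h_j,2^kh_j]$, and lacunarity gives $\sum_jm_{nkj}\le4\max_jm_{nkj}$. Hence $\|(\varphi_k\eta_{nk})_k\|_q\lesssim c_n$. Lemma 1(2) applies by Remark 8.

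### Part (c)

Let $\mathbf 1_N$ be a sequence of $N$ ones. The uniform probability vector gives $|\mathbf 1_N|_j\ge NK_j(N)$, so $\Delta_N\gtrsim NK(N)$ by (b). Conversely, Lemma 4 and Minkowski's inequality give
$$\big\|(|c^{(j)}|_j)_j\big\|_q\lesssim\sum_nK(N_n)\|(c_n^{(j)})_j\|_q\le\sum_nK(N_n)c_n .$$
This bounds $G^+$, and hence $G$. Taking $N_1=\dots=N_N=N$ gives $\Delta_N\lesssim NK(N)$.

### Part (d)

The lower bound follows from $G^-\lesssim G$, using disjoint blocks of $N_j$ ones.

For the upper bound put $\psi_j(\theta)=\theta/K_j(1/\theta)$, with $\psi_j(0)=0$. By (b), it suffices to estimate $\sum_{j\in J}y_j^q$ when $J$ is sparse, the $(\theta_{nj})_{n\le N}$ are probability vectors, and
$$\sum_j\big(y_j\psi_j(\theta_{nj})\big)^q\le1\qquad(n\le N).$$

For each $j$, the entries $\theta_{nj}\ge1/(2N)$ carry at least half the mass. Among them choose one, $\tau_j$, that minimises $\psi_j(\theta)^q/\theta$. Put $z_j=(y_j\psi_j(\tau_j))^q\le1$. Then
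$$\frac{z_j}{2\tau_j}\le\sum_n\big(y_j\psi_j(\theta_{nj})\big)^q,\qquad\text{so}\qquad\sum_j\frac{z_j}{\tau_j}\le2N.$$
Let $N_j=\lceil1/(2\tau_j)\rceil$, so that $N_j\le\min(N,1/\tau_j)$. By (5),
$$y_j^q\lesssim z_j\big(N_jK_j(N_j)\big)^q,\qquad\sum_jz_jN_j\le2N .$$

Maximise the linear functional $\sum z_j(N_jK_j(N_j))^q$ over the polytope $\{z\in[0,1]^J:\sum z_jN_j\le2N\}$. The maximum is attained at a vertex, and a vertex has at most one fractional coordinate. Rounding it up gives $J'\subset J$ with
$$\sum_{J'}N_j\le3N,\qquad\sum_Jy_j^q\lesssim\sum_{J'}\big(N_jK_j(N_j)\big)^q .$$
Split $J'$ into the fewest possible groups with $\sum N_j\le N$ in each. Any two groups have total greater than $N$, so there are at most five groups. This proves (d). ∎

## 5. Proof of Theorem A

We use the standard properties of s.v. functions listed in [P1, §2.6].

For $q<\infty$, a non-trivial $L^{p,q,b}$ is $\Lambda_{\varphi,q}$ with $\varphi(t)^q=\int_0^tu^{q/p-1}b(u)^q\,du$. For $p<q=\infty$, the same holds up to equivalence with $\varphi(t)=\int_0^tu^{1/p-1}b(u)\,du$. If $p<\infty$, then $\varphi(t)\approx t^{1/p}b(t)$. If $p=\infty$, then $\varphi$ is s.v.

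**Row 1, and row 6 with $q\ge1$.** These spaces are normable by [P1], so both assertions are immediate.

**Row 3.** Here $\beta_k\approx b(2^k)$, and $b$ is comparable to a constant on each dyadic interval, uniformly. So $K(N)$ is equivalent to the supremum in the table. Theorem B(c) gives both the formula and (1).

**Row 4 with $q\ge1$, and row 5.** For $p<1$, the numbers $\beta_k$ grow geometrically. Therefore
$$NK_j(N)\approx\frac{\varphi(2^j)}{\varphi(2^j/N)}\approx N^{1/p}\frac{b(2^j)}{b(2^j/N)} .$$
Apply Theorem B(c) for row 4. Apply Theorem B(d) and Remark 8 for row 5.

**Row 2, and row 4 with $q<1$.** We have $|\sum f_n|^q\le\sum|f_n|^q$, and $\|f\|^q$ is the quasi-norm of $|f|^q$ in $\Lambda_{\varphi^q,1}$. Theorem B(c) in that space gives
$$\Big\|\sum f_n\Big\|^q\lesssim\sum_n\widetilde K(N_n)\|f_n\|^q,\qquad\widetilde K(N)=\sup_{t>0}\ \sup_{t/N\le u\le t}\frac{\varphi(t)^q/t}{\varphi(u)^q/u}.$$

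In row 2, $\varphi(t)^q/t$ is almost decreasing, so $\widetilde K$ is bounded. Conversely, $\Delta_N\gtrsim N^{1/q}$ by Theorem B(d) with all $N_j=1$.

In row 4, $\varphi(t)^q/t$ is almost increasing, so
$$N\widetilde K(N)\lesssim\sup_t\big(\varphi(t)/\varphi(t/N)\big)^q.$$
Conversely, splitting a set of measure $t$ into $N$ equal parts gives $\Delta_N\ge\varphi(t)/\varphi(t/N)$. In both rows, the formula and (1) follow.

**Row 6 with $q<1$.** The map $f\mapsto f^{**}$ is subadditive, so $\|\sum f_n\|^q\le\sum\|f_n\|^q$. It remains to show that $\Delta_N\gtrsim N^{1/q}$. By [P1], the space is trivial for $p<1$ and equals $L^{p,q,b}$ for $p>1$. So let $p=1$.

Let $e_t$ be the indicator of a set of measure $t$, normalised to have quasi-norm 1. As $t\to\infty$ we have $\|e_t\|_\infty\to0$. Hence the probability densities $u^{q-1}b(u)^qe_t^{**}(u)^q$ tend to zero uniformly on compact subsets of $(0,\infty)$. We can therefore choose $t_1,\dots,t_N$ and disjoint compact sets such that the $n$-th set carries at least half of the $n$-th density. Since $(\sum_le_{t_l})^{**}\ge e_{t_n}^{**}$ for each $n$, we get $\|\sum_le_{t_l}\|^q\ge N/2$.

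**The assertion about $\Psi$.** Necessity follows by taking $N$ functions of quasi-norm at most $\Psi^{-1}(1/N)$.

For sufficiency, discard zero terms, and put $x_n=1/\Psi(\|f_n\|)\ge1$ and $N_n=\lceil x_n\rceil$. Then $\sum1/N_n\le1$. Since $\Delta_{2N}\lesssim\Delta_N$,
$$\|f_n\|\le\Psi^{-1}(1/\lfloor x_n\rfloor)\lesssim1/\Delta_{N_n}.$$
Now (1) gives $\|\sum f_n\|\lesssim1$. ∎

## 6. Proof of Theorem C

We may assume $c=c^*$. Here $\beta_k\approx b_k:=b(2^k)$, and by Remark 8 we may ignore sparseness. For integers $r\ge1$, write
$$\kappa_j(r)=K_j(2^r)\approx b_j\|(1/b_k)_{j-r\le k\le j}\|_{q'} .$$

**(a)** For each $r$ there is $j$ such that $b_k\le2b_j$ for all $k\in[j-r,j]$. Otherwise, starting from $0$ and iterating, we would find $k_i\in[-ir,0)$ with $b_{k_i}>2^ib_0$ for all $i\ge1$. This contradicts $b_k\le C_\varepsilon2^{\varepsilon|k|}$ when $\varepsilon<1/r$.

For this $j$ we have $K_j(n)\gtrsim(\lg n)^\delta$ for all $n\le2^r$. Choose $r$ so that $c$ is supported in $[1,2^r]$, and apply Lemma 4 and Theorem B(b).

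**(b), $\alpha\le0$.** Put $\gamma_+=\max(\gamma,0)$. For $j-r\le k\le j$ we have $b_j/b_k\lesssim r^{\gamma_+}$. Hence $K(n)\lesssim(\lg n)^{\delta+\gamma_+}$, and Theorem B(c) with $N_n=2n^2$ gives the upper bound.

If $\gamma\le0$, the lower bound is (a). If $\gamma>0$, it follows from Lemma 4 and Theorem B(b), because $K_0(n)\approx(\lg n)^{\delta+\gamma}$.

**(b), $\alpha>0$.** Since $b_k$ is comparable to a power of $1+|k|$ on each half-line, $U(2r)\lesssim U(r)$. We have
$$\kappa_r(2r)\approx r^\alpha U(r),\qquad\kappa_j(r)\lesssim r^\delta+\chi_{\{j\le2r\}}(1+j_+)^\alpha U(r), \tag{9}$$
where $j_+=\max(j,0)$. The first relation is immediate. For the second, consider three cases.

* If $|j|>2r$, then $b_k\approx b_j$ on $[j-r,j]$, so $\kappa_j(r)\approx r^\delta$.
* If $-2r\le j<0$ and $\gamma\le0$, then $b_k\ge b_j$ for $k\le j$, so $\kappa_j(r)\lesssim r^\delta$.
* In the remaining cases, $b_j\lesssim(1+j_+)^\alpha$ and $\kappa_j(r)\lesssim b_jU(3r)$.

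Put $d_i=\sum_{n\in I_i}c_n$ and $w_i=2^{i\alpha}U(2^i)$.

*Upper bound.* Take $c^{(j)}$ as in the definition of $G^+(c)$, and put $d_i^{(j)}=\sum_{n\in I_i}c_n^{(j)}$. Minkowski's inequality gives $\|(d_i^{(j)})_j\|_q\le d_i$. For $n\in I_i$ we have $\log_2(2n^2)\le2^{i+2}$. So Lemma 4 with $N_n=2n^2$, together with (9), gives
$$|c^{(j)}|_j\lesssim\sum_i2^{i\delta}d_i^{(j)}+\sum_{i\ge0:\ 2^{i+3}\ge j}\Big(\frac{1+j_+}{2^i}\Big)^\alpha w_id_i^{(j)}\lesssim\sum_i2^{i\delta}d_i^{(j)}+\|(w_id_i^{(j)})_i\|_q .$$
The last step holds because the geometric coefficients have a sum bounded independently of $j$. Taking the $\ell^q$ norm in $j$ gives
$$G(c)\lesssim\sum_i2^{i\delta}d_i+\|(w_id_i)_i\|_q,$$
which is the upper bound in (3).

*Lower bound.* Part (a) controls the first term of (3), and hence also the terms $i=0,1$ of the second. For $i\ge2$, put $j_i=2^{i-2}$ and $c^{(j_i)}=c\chi_{I_{i-1}\cup I_i}$. In the rearrangement of this sequence, the entries from $I_i$ come after position
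$$|I_{i-1}|\ge2^{2^i-2}\ge2^{2j_i}.$$
Lemma 4 and (9) give
$$|c^{(j_i)}|_{j_i}\gtrsim\kappa_{j_i}(2j_i)\,d_i\approx w_id_i .$$
For $i$ of a fixed parity these sequences have disjoint supports. So $G^-\lesssim G$ gives $\|(w_id_i)_{i\ge2}\|_q\lesssim G(c)$.

**(c)** Here $\alpha=1$, $\gamma=0$ and $U(r)\approx r^\delta$. By (9) and Theorem B(c),
$$\Delta_N\approx N(\lg N)^{1+\delta}.$$
Put $x_i=2^{-i(1+\delta)}|I_i|^{-1}\chi_{I_i}$. These sequences have disjoint supports, and their sum is non-increasing. Since $\lg|I_i|\approx2^i$, the formula for $\Delta_N$ and (3) give
$$G(x_i)\approx1,\qquad G(x_0+\dots+x_{L-1})\approx L^{1/q}.$$
If the galb were $r$-concave, the last quantity would be $\gtrsim L^{1/r}$. This fails for $r<q$.

The formula for $\Delta_N$ shows that the only possible Orlicz space is $\ell(\log\ell)^{1+\delta}$. In that space, $x_0+\dots+x_{L-1}$ has quasi-norm $\gtrsim L$. So the galb is not an Orlicz space.

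For $q=\infty$, the sequence $\sum_{i\ge0}x_i$ belongs to the galb, while all its tails have quasi-norm $\gtrsim1$. ∎

## 7. Proof of Theorem D

If $B$ is constant, take $a(t)=(1+|\log t|)^{-2}$. Otherwise put $F(x)=B(e^x)$. Passing to an equivalent function, we may assume that $F$ is right-continuous. Define
$$\omega(z)=(1+|z|)^2\sup_x\frac{F(x+|z|)}{F(x)},\qquad A(x)=\int_{\mathbb R}\frac{dF(y)}{\omega(x-y)}.$$
The function $\omega$ is even and submultiplicative. Slow variation of $B$ gives $\omega(z)\le C_\varepsilon e^{\varepsilon|z|}$ for every $\varepsilon>0$. By submultiplicativity,
$$A(x+z)\le\omega(z)A(x). \tag{10}$$

Tonelli's theorem gives
$$B(0+)\int_{\mathbb R}\frac{dz}{\omega(z)}+\int_{-\infty}^xA(u)\,du=\int_{\mathbb R}\frac{F(x-z)}{\omega(z)}\,dz .$$
The right side is at most $F(x)\int(1+|z|)^{-2}dz=2F(x)$. By monotonicity it is at least $F(x)\int_{-\infty}^0dz/\omega(z)$.

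In particular $A$ is finite almost everywhere, hence everywhere by (10). It is positive because $dF\ne0$. By (10) again, $a(t)=A(\log t)$ is s.v. This proves the first assertion.

For the second, by [P1, §3.7] we may assume that $b$ is non-increasing and locally absolutely continuous. With $B=1/b$, the associate norm of $L^{(1,\infty,b)}$ is shown there to be equivalent to
$$B(0+)\|f\|_\infty+\int_0^\infty f^*B'\,dt=\int_0^{\|f\|_\infty}B(\mu_f(\lambda))\,d\lambda ,$$
where the first term is omitted if $B(0+)=0$. The right side changes only by a bounded factor when $B$ is replaced by an equivalent function. By the first assertion, the associate norm is therefore equivalent to
$$B(0+)\|f\|_\infty+\int_0^\infty f^*(t)\,a(t)\,\frac{dt}t .$$
This defines $L^{\infty,1,a}$ if $B(0+)=0$, and $L^{\infty,1,a}\cap L^\infty$ otherwise. ∎

## References

[AB] J. L. Ansorena, G. Bello, *Toward an optimal theory of integration for quasi-Banach-space-valued functions*, arXiv:2103.06144.

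[CCS] M. J. Carro, L. Colzani, G. Sinnamon, *From restricted type to strong type estimates on quasi-Banach rearrangement invariant spaces*, Studia Math. 182 (2007), 1–27.

[CGS] M. J. Carro, A. García del Amo, J. Soria, *Weak-type weights and normable Lorentz spaces*, Proc. Amer. Math. Soc. 124 (1996), 849–857.

[CRS] M. J. Carro, J. A. Raposo, J. Soria, *Recent developments in the theory of Lorentz spaces and weighted inequalities*, Mem. Amer. Math. Soc. 187 (2007), no. 877.

[CS] L. Colzani, P. Sjögren, *Translation-invariant operators on Lorentz spaces $L(1,q)$ with $0<q<1$*, Studia Math. 132 (1999), 101–124.

[KM] A. Kamińska, L. Maligranda, *Order convexity and concavity of Lorentz spaces $\Lambda_{p,w}$, $0<p<\infty$*, Studia Math. 160 (2004).

[P1] D. Peša, *Lorentz–Karamata spaces*, arXiv:2006.14455.

[P2] D. Peša, *On the smoothness of slowly varying functions*, arXiv:2304.14148.

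[Sa] E. Sawyer, *Boundedness of classical operators on classical Lorentz spaces*, Studia Math. 96 (1990), 145–158.

[Sj1] P. Sjögren, *Translation-invariant operators on weak $L^1$*, J. Funct. Anal. 89 (1990).

[Sj2] P. Sjögren, *Convolutors on Lorentz spaces $L^{1,q}$ with $1<q<\infty$*, Proc. London Math. Soc. 64 (1992).

[So] J. Soria, *Lorentz spaces of weak-type*, Quart. J. Math. Oxford 49 (1998).

[SW] E. M. Stein, N. J. Weiss, *On the convergence of Poisson integrals*, Trans. Amer. Math. Soc. 140 (1969).

[T] P. Turpin, *Convexités dans les espaces vectoriels topologiques généraux*, Dissertationes Math. 131 (1976).
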